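\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sP}{\mathcal{P}}

\begin{document}

\title[Real singularities and self-indexing]{Real singularities without self-indexing morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a real analytic function of $n$ variables with a critical point of finite Milnor number $\mu$. Teissier asked whether the versal unfolding of $f$ contains Morse functions whose real critical points of the same index all lie on the same level. We show that the answer is negative for every $n\geq 5$, already for forms of degree $6$. Moreover, for every $\varepsilon>0$ there are singularities for which the critical points of index $1$ occupy at least $\mu^{1-\varepsilon}$ levels in every small morsification. The answer can change under an arbitrarily small variation of $f$ which preserves its real and its complex topological type.

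These results follow from a bound on the number of critical points which a small perturbation of a general form can have on one level.
\end{abstract}

\maketitle

\tableofcontents

\section*{INTRODUCTION}

A basic principle of differential topology says that the critical values of a Morse function can be moved with great freedom. By a theorem of Smale (\cite{Sm}, see also \cite[Theorem~4.8]{Mi}), every Morse function on a compact cobordism can be made \emph{self-indexing}: the critical points of each index then lie on one level, and these levels increase with the index.

Consider now a real analytic germ $f\colon(\R^n,0)\to(\R,0)$ with a critical point of finite Milnor number. Its small perturbations give Morse functions on the cobordism between the two real Milnor fibres. Up to changes of coordinates, they all belong to one finite dimensional family, the miniversal unfolding of $f$. One may ask how much of Smale's freedom survives inside this family.

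A good deal survives in the classical cases. For simple singularities the critical values can be moved by means of the Lyashko--Looijenga covering (\cite{Lo74}, \cite{Lo78}). In two variables, the method of A'Campo and Gusein-Zade (\cite{AC}, \cite{GZ74}) puts all the saddles on one level. It was extended by Leviant and Shustin \cite{LS}, and to all reduced real plane curve germs by Portilla Cuadrado \cite{PC}. Gusein-Zade \cite{GZ97} also proved that a topologically trivial critical point of a function of two variables can be removed by a deformation, as had been asked by Herman (see \cite{TeH}). For non-simple singularities the Lyashko--Looijenga map is no longer proper. The difficulties which this creates for colliding critical values are discussed by Vassiliev in \cite[Section~1]{Va}.

Our starting point is Problem~D of Teissier \cite{Te}. He asks whether the real discriminant of the miniversal unfolding reflects the configurations of critical points known from differential topology, and in particular:

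\begin{quote}
\emph{Can one choose the parameters of the unfolding so that all the critical points of the same index are on the same level?}
\end{quote}

We shall answer this question by means of the following theorem of complex geometry. A form is called \emph{nonsingular} if the origin is its only critical point in $\C^n$.

\begin{teo}\label{teo:main}
Let $n\geq 2$ and $d\geq 3$. There is a nonempty Zariski open set $U_{n,d}$ of nonsingular complex forms of degree $d$ in $n$ variables with the following property. If $f\in U_{n,d}$, then a polynomial of degree at most $nd$ which is sufficiently close to $f$ has at most
$$
b(n,d):=\binom{n+d-1}{n}-n
$$
critical points near the origin on any one level.
\end{teo}

The polynomials of degree at most $nd$ form a versal deformation of $f$, so the bound applies to every deformation of $f$. It is polynomial in $n$ when $d$ is fixed, whereas the topology of a real form can force exponentially many real critical points of one index.

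By a \emph{real morsification} of $f$ we mean a member of a real deformation of $f$ whose real critical points near the origin are nondegenerate. Nothing is required of the nonreal critical points. It is \emph{small} if the parameter is close enough to $0$, see Definition~\ref{df:mors}. The answer to Teissier's question is then negative.

\begin{cor}\label{cor:teissier}
For every $n\geq 5$ there is a nonsingular form $f\in\Q[x_1,\dots,x_n]$ of degree $6$ such that every small real morsification of $f$ has two real critical points of index $2$ on different levels.
\end{cor}

For $n=5$ there are always at least $272$ critical points of index $2$, and at most $247$ of them share a level. In higher dimensions the number of levels which are needed comes close to the Milnor number, which is the trivial upper bound.

\begin{cor}\label{cor:many}
For every $\varepsilon>0$ there are nonsingular forms with rational coefficients and with arbitrarily large Milnor number $\mu$ such that, in every small real morsification, the real critical points of index $1$ lie on at least $\mu^{1-\varepsilon}$ different levels.
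\end{cor}

Our last result says that the obstruction is not of a topological nature.

\begin{teo}\label{teo:moduli}
For every $n\geq5$ there is a nonsingular real sextic form $f_0$ which admits self-indexing morsifications, and which is a limit of forms $f$ as in Corollary~\ref{cor:teissier}. Each of these $f$ is right equivalent to $f_0$ by a homeomorphism of $\R^n$ which is a diffeomorphism outside the origin.
\end{teo}

The forms $f$ and $f_0$ also have the same complex topological type, Seifert form and spectrum. Hence Corollary~\ref{cor:teissier} cannot be obtained from the intersection form, nor from Varchenko's bound \cite{Var} for the number of singular points on a level.

That the decompositions of a complex singularity can vary along its $\mu$-constant stratum goes back to an example of Pham \cite{Ph}. Our proof combines the classical description of the tangent space to a family of nodal hypersurfaces with Whitney's argument \cite{Wh} for the genericity of his condition~(a). The forms $f_0$ are built from Chebyshev polynomials, following Chmutov's construction of hypersurfaces with many nodes (see \cite{Ch}).

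We do not know whether there are counterexamples in fewer than five variables. Problem~D also asks for the obstructions to eliminating critical points, which we do not treat here.

Section~\ref{sec:mors} fixes the terminology and gives the lower bound for the number of real critical points of each index. Section~\ref{sec:level} contains the main argument and proves Theorem~\ref{teo:main}. The two corollaries are deduced in Section~\ref{sec:cheb}, and Theorem~\ref{teo:moduli} is proved in Section~\ref{sec:moduli}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real morsifications}\label{sec:mors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we reduce the study of arbitrary deformations of a form to that of polynomials of bounded degree, and we recall which real critical points are forced by topology.

Throughout the section, $f$ is a nonsingular real form of degree $d\geq3$ in $n$ variables. Its Milnor number is $(d-1)^n$. We write $\sP_D$ for the vector space of complex polynomials of degree at most $D$ in $x=(x_1,\dots,x_n)$, and $\sP_D(\R)$ for its real part.

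A \emph{deformation} of $f$ is a real analytic germ $F\colon(\R^n\times\R^m,0)\to\R$ with $F(x,0)=f(x)$. We put $F_\lambda:=F(\cdot,\lambda)$. We only consider the critical points of $F_\lambda$ in a fixed small closed ball around the origin. They tend to $0$ as $\lambda\to0$, so the choice of the ball is irrelevant.

\begin{df}\label{df:mors}
The function $F_\lambda$ is a {\em real morsification} of $f$ if its real critical points are nondegenerate. It is {\em self-indexing} if moreover the value at a real critical point depends only on its index, and increases strictly with the index.

A property holds for {\em every small real morsification} of $f$ if, for each deformation $F$, there is $\eta>0$ such that it holds for all the real morsifications $F_\lambda$ with $|\lambda|<\eta$.

We say that $f$ {\em admits self-indexing morsifications} if, for some deformation $F$, there are self-indexing $F_\lambda$ with $\lambda$ arbitrarily close to $0$.
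\end{df}

\begin{lem}\label{lem:versal}
For every deformation $F$ of $f$ there is an analytic germ $\lambda\mapsto p_\lambda\in\sP_{nd}(\R)$ with $p_0=f$ and with the following property. For small $\lambda$, the real critical points of $F_\lambda$ are in bijection with those of $p_\lambda$ in the closed unit ball, and the bijection preserves values, nondegeneracy and indices.
\end{lem}

\begin{proof}
The Jacobian algebra of $f$ is graded, and vanishes in degrees larger than $n(d-2)$. It is therefore spanned by $\sP_{nd}(\R)$. This says that the family $\sP_{nd}(\R)$, based at $f$, is infinitesimally versal for right equivalence. By the versality theorem \cite[\S8]{AGV} there are analytic germs $p_\lambda$ and $\varphi(x,\lambda)$ such that
$$
F(x,\lambda)=p_\lambda(\varphi(x,\lambda)),\qquad p_0=f,\qquad \varphi(x,0)=x .
$$
For small $\lambda$, the map $\varphi(\cdot,\lambda)$ is a diffeomorphism of a fixed neighbourhood of $0$ onto a set which contains a fixed neighbourhood of $0$. The critical points of $F_\lambda$, and those of $p_\lambda$ in the unit ball, tend to $0$ with $\lambda$. So $\varphi(\cdot,\lambda)$ gives the bijection.
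\end{proof}

Set
$$
N(f):=\{x\in S^{n-1}\mid f(x)<0\}.
$$
By Euler's formula, $0$ is a regular value of $f|_{S^{n-1}}$. Hence the diffeomorphism type of $N(f)$ does not change when $f$ is replaced by a sufficiently close real form of the same degree.

\begin{lem}\label{lem:morse}
For each $j\geq1$, every small real morsification of $f$ has at least $\dim\widetilde H_{j-1}(N(f);\Q)$ real critical points of index $j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:versal} it is enough to consider $p\in\sP_{nd}(\R)$ close to $f$, whose real critical points in the unit ball are nondegenerate. Choose a smooth function $\chi$ which equals $1$ for $|x|\leq 1/2$ and $0$ for $|x|\geq1$, and put
$$
G:=f+\chi\cdot(p-f).
$$
By homogeneity, $|\nabla f|$ has a positive lower bound on $\{|x|\geq1/2\}$. If $p$ is close enough to $f$, the same is true for $|\nabla G|$, and the critical points of $G$ are those of $p$ in the unit ball.

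Let $a$ be larger than the maxima of $|f|$ and of $|G|$ on the unit ball. The set $\{G\leq a\}=\{f\leq a\}$ is star-shaped. The set $\{G\leq-a\}=\{f\leq-a\}$ is homeomorphic to $N(f)\times[0,\infty)$. Thus
$$
H_j(\{G\leq a\},\{G\leq-a\};\Q)\cong\widetilde H_{j-1}(N(f);\Q).
$$
The function $G$ need not be proper, but the vector field $\nabla G/|\nabla G|^2$ is bounded outside a compact set. Its trajectories therefore cannot go to infinity in finite time, and the usual Morse inequalities hold for this pair of sublevel sets. They give the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points on one level}\label{sec:level}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we work over $\C$. We shall obtain Theorem~\ref{teo:main} as a special case of a statement about an arbitrary family of singularities.

Let $Y\subset\sP_D$ be a smooth irreducible locally closed subvariety, all of whose members $f$ satisfy $f(0)=0$ and $df(0)=0$. For $f\in Y$, the tangent space $T_fY$ is a space of polynomials. Define the ideal
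$$
I_f:=\Bigl(\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\Bigr)+(T_fY)\subset\C[[x]].
$$
It is contained in the maximal ideal $\mm$.

\begin{prop}\label{prop:general}
Assume that $\dim\C[[x]]/I_f\leq b$ for all $f\in Y$. Then there is a nonempty Zariski open subset $Y^\circ\subset Y$ with the following property. For each $f\in Y^\circ$ there are Euclidean neighbourhoods $\mathcal U$ of $f$ in $\sP_D$ and $V$ of $0$ in $\C^n$ such that no $p\in\mathcal U$ has more than $b$ critical points in $V$ on one level.
\end{prop}

The idea is as follows. If all the members of $Y$ could be perturbed so as to have $k$ singular points on one level, then this could be done in a family over an open part of $Y$. The derivatives of the family along $Y$ vanish at the $k$ points, and in the limit they bound $k$. We begin with the passage to the limit.

\begin{lem}\label{lem:limit}
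Let $(A_\nu)$ be a sequence of subsets of $\C^n$, each of cardinality $k$, all of whose points tend to $0$. Let $g_1,\dots,g_r\in\sP_D$, and suppose that each $g_\alpha$ is the limit of polynomials $g_{\alpha,\nu}\in\sP_D$ vanishing on $A_\nu$. Then
$$
k\leq\dim\C[[x]]/(g_1,\dots,g_r).
$$
\end{lem}

\begin{proof}
Put $M:=k+D$, and let $K_\nu\subset\sP_M$ be the subspace of the polynomials which vanish on $A_\nu$. Since $M\geq k-1$, it has codimension exactly $k$. After passing to a subsequence, $K_\nu$ converges in the Grassmannian to a subspace $K$ of codimension $k$.

The space $K$ contains the products $m g_\alpha$, where $m$ is a monomial of degree less than $k$. It also contains every monomial whose degree is between $k$ and $M$. Indeed, write such a monomial as $x_{j_1}\cdots x_{j_k}m$, and let $A_\nu=\{a_1,\dots,a_k\}$. Then
$$
m\cdot\prod_{i=1}^k\bigl(x_{j_i}-x_{j_i}(a_i)\bigr)
$$
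belongs to $K_\nu$ and tends to the given monomial.

These two kinds of polynomials span the kernel of the surjection
$$
\sP_M\longrightarrow\C[[x]]/\bigl((g_1,\dots,g_r)+\mm^k\bigr).
$$
So this kernel is contained in $K$, and the target has dimension at least~$k$.
\end{proof}

The family of perturbations will be provided by the following version of Whitney's wing lemma.

\begin{lem}\label{lem:wing}
Let $W$ and $Y$ be locally closed subvarieties of a complex affine space, with $Y$ smooth and irreducible and $Y\subset\overline W\setminus W$. Then there are a point $f\in Y$ and a holomorphic germ $\gamma\colon(Y\times\C,(f,0))\to\overline W$ such that $\gamma(y,0)=y$, and $\gamma(y,t)\in W$ for $t\neq0$.
\end{lem}

\begin{proof}
Let $X$ be an irreducible component of $\overline W$ containing $Y$. Then $Z:=X\setminus W$ is a proper closed subset of $X$ containing $\overline Y$. Let $\pi\colon X'\to X$ be the normalized blow-up of $\overline Y$. The map $\pi$ is surjective and $\pi^{-1}(\overline Y)$ has pure codimension $1$. So $\pi^{-1}(\overline Y)$ contains a prime divisor $E$ which dominates $\overline Y$. For reasons of dimension, $E$ is also an irreducible component of $\pi^{-1}(Z)$.

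Let $e$ be a general point of $E$. As $X'$ is normal, both $X'$ and $E$ are smooth at $e$, and $\pi^{-1}(Z)$ coincides with $E$ near $e$. Moreover $f:=\pi(e)$ belongs to $Y$, and $\pi|_E$ is a submersion to $Y$ at $e$, by generic smoothness.

Choose a holomorphic local section $s\colon(Y,f)\to(E,e)$ of $\pi|_E$, and identify the germ $(X',e)$ with $(E,e)\times(\C,0)$ so that $E$ corresponds to $E\times\{0\}$. Then $\gamma(y,t):=\pi(s(y),t)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Put $k:=b+1$, so that $k\geq2$. Let $W\subset\sP_D\times(\C^n)^k$ be the locally closed subvariety formed by the $(p,a_1,\dots,a_k)$ such that the points $a_i$ are pairwise distinct and
$$
p(a_i)=0,\qquad dp(a_i)=0\qquad(i=1,\dots,k).
$$
Identify $Y$ with $Y\times\{(0,\dots,0)\}$, which is disjoint from $W$. Define the Zariski open subset $Y^\circ:=Y\setminus\overline W$.

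Suppose that for some $f\in Y$ there are no neighbourhoods $\mathcal U$ and $V$ as in the statement. Then there are polynomials $p_\nu\to f$ having $k$ distinct critical points on a level $c_\nu$, all tending to $0$. Since $f(0)=0$ we have $c_\nu\to0$. The polynomials $p_\nu-c_\nu$ then show that $f\in\overline W$. It thus remains to prove that $Y^\circ$ is not empty.

Assume that $Y\subset\overline W$, and take $f$ and
$$
\gamma(y,t)=\bigl(p_{y,t},\,a_1(y,t),\dots,a_k(y,t)\bigr)
$$
as in Lemma~\ref{lem:wing}. We have $p_{y,0}=y$ and $a_i(y,0)=0$. For $t\neq0$, the set $A_t:=\{a_1(f,t),\dots,a_k(f,t)\}$ has $k$ elements.

Let $g\in T_fY$, and let $g_t\in\sP_D$ be the derivative of the map $y\mapsto p_{y,t}$ at the point $f$ in the direction $g$. It depends holomorphically on $t$, and $g_0=g$. Differentiate the identity
$$
p_{y,t}\bigl(a_i(y,t)\bigr)=0
$$
at $y=f$ in the direction $g$. The term which comes from the motion of $a_i$ vanishes, because $a_i(f,t)$ is a critical point of $p_{f,t}$. What is left is
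$$
g_t\bigl(a_i(f,t)\bigr)=0 .
$$
Hence $g$ is a limit, as $t\to0$, of polynomials in $\sP_D$ which vanish on $A_t$. The same holds for $\partial f/\partial x_j$, which is the limit of $\partial p_{f,t}/\partial x_j$.

Lemma~\ref{lem:limit} now gives $k\leq\dim\C[[x]]/I_f\leq b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take $D=nd$, and let $Y$ be the set of nonsingular forms of degree $d$. Then $T_fY$ consists of all the forms of degree $d$, so it generates $\mm^d$. The algebra $\C[[x]]/\mm^d$ has dimension $\binom{n+d-1}{n}$.

The partial derivatives of $f$ are forms of degree $d-1$. They are linearly independent, since their only common zero is the origin. Therefore $\dim\C[[x]]/I_f=b(n,d)$ for all $f\in Y$, and we can take $U_{n,d}:=Y^\circ$.
\end{proof}

\begin{oss}\label{oss:real}
The complement of $U_{n,d}$ is a proper algebraic subset of the space of forms. Hence the members of $U_{n,d}$ with rational coefficients are dense in the space of real forms of degree $d$. If $f\in U_{n,d}$ is real then, by Lemma~\ref{lem:versal}, every small real morsification of $f$ has at most $b(n,d)$ real critical points on each level.
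\end{oss}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real forms of Chebyshev type}\label{sec:cheb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Corollaries~\ref{cor:teissier} and~\ref{cor:many}. In view of Lemma~\ref{lem:morse} and Remark~\ref{oss:real}, we need nonsingular real forms for which one reduced Betti number of $N(f)$ exceeds $b(n,d)$.

Let $k\geq2$, and let $T_k$ be the Chebyshev polynomial, defined by $T_k(\cos\theta)=\cos k\theta$. The polynomial $T_k^2$ is even, with leading term $4^{k-1}u^{2k}$. Its $2k-1$ critical points are real and nondegenerate: there are $k$ minima, with value $0$, and $k-1$ maxima, with value $1$.

For a positive number $c\in\frac12+\Z$, set
\begin{align*}
q(u_1,\dots,u_{n-1})&:=T_k(u_1)^2+\dots+T_k(u_{n-1})^2-c,\\
f_{n,k,c}(x)&:=x_n^{2k}\,q(x_1/x_n,\dots,x_{n-1}/x_n).
\end{align*}
For instance,
$$
f_{5,3,3/2}=\sum_{i=1}^4\bigl(4x_i^3-3x_ix_5^2\bigr)^2-\frac32\,x_5^6 .
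$$
Since $T_k^2$ is even, there is a form $r$ of degree $2k-2$ such that
\begin{equation}\label{eq:f}
f_{n,k,c}=4^{k-1}\bigl(x_1^{2k}+\dots+x_{n-1}^{2k}\bigr)+x_n^2\,r(x).
\end{equation}

All the complex critical points of $q$ are real and nondegenerate. Those of index $j$ have the value $j-c$, and their number is
$$
m_j=\binom{n-1}{j}(k-1)^jk^{n-1-j}.
$$

\begin{lem}\label{lem:cheb}
The form $f_{n,k,c}$ is nonsingular. Moreover
\begin{align*}
\dim\widetilde H_0\bigl(N(f_{n,k,1/2});\Q\bigr)&=2m_0-1,\\
\dim H_1\bigl(N(f_{n,k,3/2});\Q\bigr)&\geq 2(m_1-m_0+1).
\end{align*}
\end{lem}

\begin{proof}
By (\ref{eq:f}), the origin is the only critical point with $x_n=0$. A critical point with $x_n\neq0$ would lie on the zero level, by Euler's formula, and would give a critical point of $q$ with value $0$. There is none, because $c\notin\Z$.

By (\ref{eq:f}) again, the form is positive on the equator $S^{n-1}\cap\{x_n=0\}$. Its degree is even, so $N(f_{n,k,c})$ is the disjoint union of two copies of $\{q<0\}\subset\R^{n-1}$.

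The Morse function $q$ is proper and bounded below. If $c=1/2$, its critical points with negative value are its $m_0$ minima, so $\{q<0\}$ has $m_0$ connected components. If $c=3/2$, they are its critical points of indices $0$ and $1$. Then $\{q<0\}$ has the homotopy type of a graph with $m_0$ vertices and $m_1$ edges, whose first Betti number is at least $m_1-m_0+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:teissier}]
Let $f_0:=f_{n,3,3/2}$. Let $f\in U_{n,6}$ be any form with rational coefficients which is so close to $f_0$ that $N(f)$ is diffeomorphic to $N(f_0)$. Such forms exist by Remark~\ref{oss:real}.

Here $m_0=3^{n-1}$ and $m_1=2(n-1)3^{n-2}$. By Lemmas~\ref{lem:morse} and~\ref{lem:cheb}, every small real morsification of $f$ has at least
$$
2(2n-5)\,3^{n-2}+2
$$
real critical points of index $2$. By Remark~\ref{oss:real}, at most $\binom{n+5}{5}-n$ of them lie on one level. It is thus enough to check that
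$$
2(2n-5)\,3^{n-2}>\binom{n+5}{5}\qquad\text{for } n\geq5 .
$$
For $n=5$ this reads $270>252$. When $n$ increases by $1$, the left hand side is multiplied by more than $3$, and the right hand side by $(n+6)/(n+1)<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Fix $k\geq2$ such that $k>(2k-1)^{1-\varepsilon}$. For each $n$, choose $f\in U_{n,2k}$ with rational coefficients, so close to $f_{n,k,1/2}$ that $N(f)$ is diffeomorphic to $N(f_{n,k,1/2})$. Its Milnor number is $\mu=(2k-1)^n$.

By Lemmas~\ref{lem:morse} and~\ref{lem:cheb}, every small real morsification of $f$ has at least $2k^{n-1}-1\geq k^{n-1}$ real critical points of index $1$. Each level contains at most
$$
b(n,2k)\leq\binom{n+2k-1}{2k-1}\leq(n+1)^{2k-1}
$$
of them. So they lie on at least $k^{n-1}(n+1)^{1-2k}$ levels. By the choice of $k$, this number exceeds $(2k-1)^{(1-\varepsilon)n}=\mu^{1-\varepsilon}$ for all large $n$.
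\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence on the moduli}\label{sec:moduli}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem~\ref{teo:moduli}. The point is that the forms of Chebyshev type themselves behave differently from their general neighbours.

\begin{prop}\label{prop:special}
The form $f_0:=f_{n,k,c}$ admits self-indexing morsifications.
\end{prop}

\begin{proof}
We first determine the real critical points of $h:=f_0+x_n^2$.

On the set $\{x_n\neq0\}$ use the coordinates $s=x_n$ and $u_i=x_i/x_n$, so that $h=s^{2k}q(u)+s^2$. A point $(u,s)$ is critical if and only if
$$
dq(u)=0,\qquad k\,s^{2k-2}q(u)=-1 .
$$
Thus $u$ is a critical point of $q$ of some index $j<c$, and $s^{2k-2}=1/(k(c-j))$. At such a point the Hessian of $h$ is block diagonal. Its blocks are $s^{2k}\operatorname{Hess}q(u)$ and $\partial^2h/\partial s^2=4-4k<0$. The point is therefore nondegenerate of index $j+1$, and the critical value is
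$$
\Bigl(1-\frac1k\Bigr)s^2=\Bigl(1-\frac1k\Bigr)\bigl(k(c-j)\bigr)^{-1/(k-1)} .
$$
This value is positive, depends only on $j$, and increases strictly with $j$. Denote by $A$ the finite set of these critical points.

By (\ref{eq:f}), the only critical point of $h$ with $x_n=0$ is the origin, where the Hessian is positive semidefinite. Also
$$
x\cdot\nabla h=2k\cdot4^{k-1}\bigl(x_1^{2k}+\dots+x_{n-1}^{2k}\bigr)+x_n^2\bigl(2+2k\,r(x)\bigr)
$$
is positive on a punctured neighbourhood of the origin.

We now rescale $h$, and make the origin nondegenerate without disturbing the other critical points. Put
$$
h_\tau:=f_0+\tau^{2k-2}x_n^2,\qquad
R_\tau:=|x|^2\prod_{a\in A}|x-\tau a|^4 .
$$
Then $F_{\tau,\delta}:=h_\tau+\delta R_\tau$ is a polynomial deformation of $f_0$ with two parameters.

Fix a small $\tau>0$. Since $h_\tau(x)=\tau^{2k}h(x/\tau)$, the real critical points of $h_\tau$ are $0$ and the points $\tau a$ with $a\in A$. The indices are those of $h$, and the values are multiplied by $\tau^{2k}$. For sufficiently small $\delta>0$ we have the following.
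\begin{itemize}
\item The polynomial $R_\tau$ vanishes to order $4$ at each point $\tau a$. So $\tau a$ is a nondegenerate critical point of $F_{\tau,\delta}$, with the same value and index as for $h_\tau$. By the implicit function theorem, it is the only critical point in a neighbourhood of $\tau a$ which does not depend on $\delta$.
\item The polynomial $R_\tau$ has a nondegenerate minimum at $0$. So the origin is a nondegenerate minimum of $F_{\tau,\delta}$, with value $0$. Moreover $x\cdot\nabla F_{\tau,\delta}>0$ on a punctured neighbourhood of $0$ which does not depend on $\delta$.
\item On the rest of the closed unit ball, $|\nabla h_\tau|$ has a positive lower bound. So $F_{\tau,\delta}$ has no critical point there.
\end{itemize}
Hence $F_{\tau,\delta}$ is self-indexing, and $(\tau,\delta)$ can be taken arbitrarily close to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:moduli}]
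Take $f_0=f_{n,3,3/2}$. It admits self-indexing morsifications by Proposition~\ref{prop:special}, and the forms $f$ in the proof of Corollary~\ref{cor:teissier} can be chosen arbitrarily close to it.

Recall that $0$ is a regular value of $f_0|_{S^{n-1}}$. If $f$ is close enough to $f_0$, there is therefore a diffeomorphism $\psi$ of $S^{n-1}$ which carries $\{f_0=0\}$ onto $\{f=0\}$ and $N(f_0)$ onto $N(f)$. Then $f\circ\psi=w f_0$ on $S^{n-1}$, for a smooth positive function $w$. The map
$$
\Psi(\rho\theta):=\rho\,w(\theta)^{-1/6}\,\psi(\theta)\qquad(\rho\geq0,\ \theta\in S^{n-1})
$$
is a homeomorphism of $\R^n$ and a diffeomorphism outside the origin, and $f\circ\Psi=f_0$.
\end{proof}

\end{document}
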